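\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\vB}{\mathcal B}
\newcommand{\vE}{\mathcal E}
\newcommand{\vF}{\mathcal F}
\newcommand{\vL}{\mathcal L}
\newcommand{\vM}{\mathcal M}
\newcommand{\vN}{\mathcal N}
\newcommand{\vT}{\mathcal T}
\newcommand{\vU}{\mathcal U}
\newcommand{\vW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\tW}{\widetilde W}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\na}{\nabla}
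\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Threshold poles of the KFP operator]{Threshold poles and eigenvalues\\ of the Kramers--Fokker--Planck operator\\ at large friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large friction $\gamma$, X.~P.~Wang matched the poles of the Kramers--Fokker--Planck resolvent near a threshold $\gamma k$ with those of a matrix Witten Laplacian, outside a disc of radius $r/\gamma$. We reduce this radius to the optimal order $\gamma^{-3}$: on the physical sheet under the same hypotheses, and for all resonances when the force is short-range. In the latter case the disc can be removed if $k=0$ or if the Witten Laplacian has no zero-energy state. We also answer the question whether the poles lying just below $\gamma k$ are eigenvalues. For $k=1$ they always are. For $k\ge2$ they may be eigenvalues or true resonances, and they satisfy $-Ce^{-\sqrt2c\gamma}\le\Im z\le Ce^{-c\gamma}$ for every $c<2\delta_V$, where $\delta_V$ is the width of analyticity of the potential. Both exponents are optimal.
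\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kramers--Fokker--Planck (KFP) equation governs the phase-space density of a Brownian particle in a force field $-\na V$. With unit mass and temperature, and after division by the square root of the Maxwellian, it reads $\p_tw+Pw=0$, where
\[
P=P(\gamma)=\gamma H_0+v\cdot\na_x-\na V(x)\cdot\na_v,\qquad H_0=-\Delta_v+\tfrac14|v|^2-\tfrac n2 .
\]
The operator $P$ acts in $L^2(\bR^{2n}_{x,v})$ with its maximal domain, and $\gamma$ is the friction. We write $P=P^0+W$ with $W=-\na V\cdot\na_v$.

Throughout the paper, $V$ is real, non-constant, and satisfies the hypothesis of \cite{w4}. That is, $V$ is holomorphic in the union of a ball centred at $0\in\bC^n$ and a cone $\{|\Im\zeta|<\tan\varphi_*\,|\Re\zeta|\}$, $0<\varphi_*\le\frac\pi4$, and there
\begin{equation}\label{ass}
|\na V(\zeta)|\le C\w\zeta^{-\rho}\qquad\text{for some }\rho>0 .
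\end{equation}
Let $\delta_V$ be the supremum of the $\delta_0$ such that $V$ also extends to the strip $\{|\Im\zeta|<\delta_0\}$.

A subscript $\theta$ denotes the action of the dilation $f\mapsto e^{n\theta/2}f(e^\theta x,v)$ on functions and operators, continued analytically to $|\varphi|<\varphi_*$, where $\varphi=\Im\theta$. By \cite[Sections 2 and 3]{w3}, $P_\theta$ is a holomorphic family of type (A), $W_\theta$ is $P^0_\theta$-compact, and
\[
\sigma_{\rm ess}(P_\theta)=\sigma(P^0_\theta)=\bigcup_{k\in\bN}\big(\gamma k+e^{-2i\varphi}[0,\infty[\big).
\]
The points $\gamma k$ are the \emph{thresholds}. For $\varphi>0$ we call \emph{poles} the discrete eigenvalues of $P_\theta$, counted with algebraic multiplicity. The poles with $\Im z>0$ are exactly the eigenvalues of $P$ in the upper half-plane.

Let $\Pi_k$ be the projection onto $\ker(H_0-k)$, the \emph{level} $k$. Put $a_l=\p_{v_l}+\frac{v_l}2$ and
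\[
A^\dag=\sum_la_l^*\big(\p_{x_l}+\tfrac12\p_lV\big),\qquad A=\sum_la_l\big(-\p_{x_l}+\tfrac12\p_lV\big),
\]
so that $P=\gamma H_0+A^\dag-A$. The \emph{Witten Laplacian at the level $k$}, denoted $-\Delta_V^{(k)}$ in \cite{w4}, is the self-adjoint operator on $L^2(\bR^n;\Ran\Pi_k)$
\[
S=[A,A^\dag]=-\Delta_x+\vW,\qquad \vW=\tfrac14|\na V|^2-\tfrac12\Delta V-\sum_{l,m}(\p_l\p_mV)\,a_l^*a_m .
\]

Fix $k\in\bN$ and $0<\delta<\varphi<\varphi_*$. We use the spectral parameter $\eta=\gamma(z-\gamma k)$ and the sector
\[
\Lambda_\delta=\{\eta\ne0;\ -2\varphi+\delta\le\arg\eta\le2\pi-2\varphi-\delta\}.
\]
Wang \cite[Theorems 1.1 and 1.2]{w4} proved the following for large $\gamma$.
\begin{itemize}
\item[(W1)] For some $C_0,c_1>0$, there is no pole with $\eta\in\Lambda_\delta$ and $C_0\le|\eta|\le c_1\gamma$.
\item[(W2)] An eigenvalue $\eta_0\in\Lambda_\delta$ of $S_\theta$ of multiplicity $k_0$ produces exactly $k_0$ poles, at $\eta=\eta_0+O(\gamma^{-1/k_0})$. For each \emph{fixed} $r>0$, there is no other pole with $\eta\in\Lambda_\delta$ and $r\le|\eta|\le c_1\gamma$.
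\item[(W3)] If $\eta_0<0$, these poles satisfy $|\Im z|\le C_ce^{-c\gamma}$ for every $c<2\delta_V$.
\end{itemize}
Two questions remain \cite[Remark 5.18]{w4}. What happens in the excluded disc $|z-\gamma k|<r/\gamma$? Are the poles in (W3) eigenvalues of $P$?

Our first theorem concerns the excluded disc. When $\rho>1$, let $\vN$ be the finite-dimensional space of solutions of $Su=0$ in the energy space $E$ of \eqref{E}. It consists of the zero-energy eigenfunctions and resonant states of $S$.

\begin{theorem}\label{th1}
There is $C>0$ such that the following holds for large $\gamma$.

\textup{(a)} Let $\rho>0$. Every pole with $\eta\in\Lambda_\delta$ and $|\eta|\le c_1\gamma$ satisfies $\|(S_\theta-\eta)^{-1}\|\ge\gamma^2/C$. If $\arg\eta\ge0$, it also satisfies
\begin{equation}\label{dist}
\dist(\eta,\sigma(S))<C\gamma^{-2}.
\end{equation}
Each bounded component of the set \eqref{dist} contains as many poles as eigenvalues of $S$.

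\textup{(b)} Let $\rho>1$. There is $r_*>0$, independent of $\gamma$, such that $S_\theta$ has no eigenvalue in $\Omega=\Lambda_\delta\cap\{|\eta|\le r_*\}$, and every pole with $\eta\in\Omega$ satisfies
\[
|z-\gamma k|\le C\gamma^{-3}.
\]
If $k=0$ or $\vN=\{0\}$, there is no such pole, so that \textup{(W2)} holds with $r=0$.

\textup{(c)} Let $\rho>1$ and $k=1$. If $n=2$, assume that the elements of $\vN$ tend to $0$ at infinity. Then there are exactly $\dim\vN$ poles with $\eta\in\Omega$, and all of them are eigenvalues of $P(\gamma)$. Among them, $\dim(\vN\cap L^2)$ satisfy $|z-\gamma|\asymp\gamma^{-3}$.
\end{theorem}

In the setting of (c), therefore, (W2) holds with $r=0$ if and only if $\vN=\{0\}$. The radius $\gamma^{-3}$ cannot be reduced, and (b) fails for $\rho=1$ (Remark \ref{rmk-opt}). Theorem \ref{th-count} locates the additional poles at every level $k\ge1$, under a non-degeneracy condition which is automatic for $k=1$. Part (a) also replaces the error in (W2) by $O(\gamma^{-2/\nu_0})$, where $\nu_0$ is the size of the largest Jordan block at $\eta_0$.

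The next two theorems answer the second question.

\begin{theorem}\label{th2}
Let $\rho>0$, let $\eta_0<0$ be an eigenvalue of $S$, and let $z$ be one of the poles that it produces. For large $\gamma$:

\textup{(a)} if $k=1$, then $\Im z\ge0$ and $z$ is an eigenvalue of $P(\gamma)$;

\textup{(b)} if $k\ge2$, then $-C_ce^{-\sqrt2\,c\gamma}\le\Im z\le C_ce^{-c\gamma}$ for every $c<2\delta_V$.
\end{theorem}

\begin{theorem}\label{th3}
\textup{(a)} Let $n,k\ge1$. Let $V_0$ satisfy \eqref{ass}, and let $\eta_0<0$ be an eigenvalue of its Witten Laplacian at the level $k$. There is $V_1$ such that, for every small real $t\ne0$, the potential $V=V_0+tV_1$ satisfies \eqref{ass}, possibly on a smaller domain, $\delta_V<\infty$, and all the poles produced by the eigenvalues of $S$ near $\eta_0$ satisfy
\[
\Im z\asymp\gamma^{-n-5}e^{-2\delta_V\gamma},\qquad\gamma\to\infty .
\]
In particular, they are non-real eigenvalues of $P(\gamma)$ for all large $\gamma$.

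\textup{(b)} Let $n=1$ and $k\ge1$. There are a potential $V$ satisfying \eqref{ass} with $\delta_V<\infty$, a negative eigenvalue of $S$, and a sequence $\gamma\to\infty$ along which the corresponding pole satisfies
\[
\Im z=0\ \text{ if }k=1,\qquad -\Im z\asymp\gamma^{-6}e^{-2\sqrt2\,\delta_V\gamma}\ \text{ if }k\ge2 .
\]
It is an embedded eigenvalue of $P(\gamma)$ in the first case, and it is not an eigenvalue in the second.
\end{theorem}

When $n\le2$ and $\rho>1$, $S$ has a negative eigenvalue for every $k\ge1$ \cite[Theorem 5.1]{w4}. By Theorem \ref{th2}(a), $P(\gamma)$ then has a bound state for all large $\gamma$. This contradicts the physical expectation recalled in \cite[Remark 5.18]{w4}.

Some cases are not settled here. We do not count the poles created by non-decaying zero-energy states in dimension two when $k\ge1$, nor those in the degenerate cases of Theorem \ref{th-count}. We also do not claim that the exponent $2\delta_V$ is attained by every potential.

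At fixed friction, the threshold $0$ was studied in \cite{w1,nw,pwz}. The accumulation of eigenvalues at the other thresholds is raised as a problem in \cite[Remark 1.3]{w2}. For large $\gamma$, Theorem \ref{th1} excludes the accumulation of non-real eigenvalues when $\rho>1$ and $\vN=\{0\}$, and in the setting of (c). On compact manifolds, the large-friction limit of the low-lying spectrum is treated in \cite{rt,nsw}.

The proofs use two new tools. The first is an a priori estimate which involves only the energy norm of the solution, and hence remains uniform as $\eta\to0$. The second is an alternating golden rule, $\Im z\simeq\Gamma_1-\Gamma_2+\cdots$, in which $\Gamma_1$ is exactly non-negative (Theorem \ref{th-fgr}). We obtain it by dilating through the small angle $1/\gamma$ and opening the lower channels one at a time.

From \cite{w4} we borrow the operators $A$, $A^\dag$, the finite-rank reduction, the cancellation $\Pi^\zeta_j\na_v\Pi^\zeta_j=0$, the parity in $v$, and the use of exponential weights in frequency. The classification of zero-energy states and the resulting rates follow the pattern known for Schr\"odinger operators \cite{jk,ks}. The fact that an embedded eigenvalue of opposite Krein signature turns into a non-real eigenvalue is familiar from the stability theory of solitary waves \cite{cpv}. In the same field, the interference of two complex singularities has been used to cancel a radiating tail \cite{amp}.

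Section \ref{s2} contains the estimates on the free resolvent and the a priori estimate. Section \ref{s3} reduces the problem to $S$ and proves Theorem \ref{th1}(a). Parts (b) and (c) are proved in Section \ref{s4}, and Theorems \ref{th2} and \ref{th3} in Section \ref{s5}.

\medskip
\noindent{\bf Notation and conventions.}
In estimates, $\theta=i\varphi$. We put $F_\theta(x)=(\na V)(e^\theta x)$ and $\sH=(1+H_0)^{1/2}$, and we keep the names $A$, $A^\dag$ for the dilated operators. The norm of $H^N(\bR^n_x;L^2_v)$ is $\|\cdot\|_N$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\|\hat f(\xi)\|$ is a norm in $L^2_v$. The scalar product $\w{\cdot,\cdot}$ is antilinear on the left, and $(f,g)=\w{\bar f,g}$. For this bilinear form, $A$ is the transpose of $A^\dag$. The parity $(Jf)(x,v)=f(x,-v)$ equals $(-1)^j$ on the level $j$, and $P_\theta^*=JP_{\bar\theta}J$. We enlarge $C_0$ so that $S\ge1-C_0$, and we assume $|\eta|\le C_0$ from now on.

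The words \emph{by dilation analyticity} refer to the argument of \cite{ac}. A holomorphic function of $\theta$ which is invariant under real translations is constant. Likewise, the invertibility and the discrete eigenvalues of a dilated family do not depend on $\theta$, as long as the family remains Fredholm.

\section{Frequency localizations}\label{s2}

\subsection{The free fibres}
Let $\zeta=\gamma^{-1}e^{-\theta}\xi$. The operator $P_\theta^0$ is the Fourier multiplier $\gamma(H_0+i\zeta\cdot v)$. Let $\psi_\alpha$ be the real orthonormal Hermite basis of $H_0$, and let $e_\alpha(\zeta)=\psi_\alpha(\cdot+2i\zeta)$. We use two facts from \cite[Section 2]{w3}. First, the spectrum of $H_0+i\zeta\cdot v$ consists of the semisimple eigenvalues $j+\zeta^2$, $j\in\bN$, with Riesz projections
\[
\Pi_j^\zeta=\sum_{|\alpha|=j}(e_\alpha(\zeta),\cdot)\,e_\alpha(\zeta).
\]
Second, uniformly for $|\varphi|\le\frac\pi4$,
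\begin{equation}\label{sub}
\|H_0f\|+\w\zeta^{2/3}\|f\|\le C\|(H_0+i\zeta\cdot v+\tfrac n2)f\|.
\end{equation}

In this section the constants are uniform for $|\varphi|\le\varphi_0$, where $\varphi_0<\varphi_*$. Cauchy's inequalities give $|\p^\alpha F_\theta|\le C_\alpha\w x^{-\rho-|\alpha|}$. By a dyadic decomposition in $x$, $\hat F_\theta$ is an integrable function and
\begin{equation}\label{hatF}
|\hat F_\theta(\xi)|\le C_N|\xi|^{\rho'-n}\w\xi^{-N},\qquad\rho'=\min(\rho,\tfrac12),\quad N\in\bN .
\end{equation}

Let $R^0=(P^0_\theta-z)^{-1}$. The channel $k-d$ can be resonant only in the zone
\[
Z_d=\big\{\xi;\ \big||\xi|-\sqrt d\,\gamma\big|\le\gamma/(8\sqrt{k+1})\big\},\qquad0\le d\le k.
\]
These zones are at mutual distance at least $c\gamma$. We define a projection $Q$, commuting with $P^0_\theta$, by $Q(\xi)=\Pi^\zeta_{k-d}$ on $Z_d$ and $Q(\xi)=0$ elsewhere. Then
\begin{equation}\label{QR}
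\gamma^{-1}QR^0=(e^{-2\theta}\xi^2-d\gamma^2-\eta)^{-1}Q\qquad\text{on }Z_d .
\end{equation}

\begin{lemma}\label{lem-Q}
For large $\gamma$, one has $\|\sH^2Q(\xi)\|\le C$, $\|Q(\xi)-\Pi_k\|\le C|\xi|/\gamma$, and
\[
\|Q(\xi)\na_vQ(\xi')\|\le C\gamma^{-1}|\xi-\xi'|,\qquad\|\sH(1-Q(\xi))R^0(\xi)\|\le C\gamma^{-1}.
\]
\end{lemma}
\begin{proof}
The first two bounds hold because $e_\alpha(\zeta)$ is entire and $\zeta$ is bounded on the zones. A contour shift gives $(e_\alpha(\zeta),\na_ve_{\alpha'}(\zeta))=(\psi_\alpha,\na_v\psi_{\alpha'})=0$ for $|\alpha|=|\alpha'|$. Thus $\Pi_j^\zeta\na_v\Pi_j^\zeta=0$, which gives the third bound within one zone. Between different zones, it follows from $|\xi-\xi'|\ge c\gamma$.

The last bound follows from \eqref{sub} when $|\zeta|$ is large. For bounded $\zeta$, the eigenvalues $j+\zeta^2$ that $Q$ does not remove stay at a fixed distance from $z/\gamma=k+O(\gamma^{-2})$. By continuity and compactness, the reduced resolvent of $H_0+i\zeta\cdot v$ is then uniformly bounded from $L^2_v$ to $D(H_0)$.
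\end{proof}

To a function $w$ we attach
\[
\sfa(\xi)=\|Q\hat w(\xi)\|,\qquad\sfb(\xi)=\gamma\|\sH(1-Q)\hat w(\xi)\|.
\]
Lemma \ref{lem-Q} gives the pointwise inequalities
\begin{equation}\label{conv}
\begin{aligned}
\gamma\|Q\widehat{W_\theta w}\|&\le C\big((\w\xi|\hat F_\theta|)*\sfa+|\hat F_\theta|*\sfb\big),\\
\|\widehat{W_\theta w}\|&\le C\,|\hat F_\theta|*(\sfa+\gamma^{-1}\sfb).
\end{aligned}
\end{equation}

\subsection{An estimate in the energy norm}
Let $E$ be the completion of $C_0^\infty(\bR^n;\Ran\Pi_k)$ for the norm
\begin{equation}\label{E}
\|u\|_E^2=\|\na_xu\|^2+\|F_\theta u\|^2+\|\w x^{-1-\rho}u\|^2,
\end{equation}
and let $E^*$ be its dual. We use the same norm for $L^2_v$-valued functions. By the Leibniz rule,
\begin{equation}\label{leib}
\|F_\theta w\|_{N+1}\le C_N(\|w\|_E+\|\na_xw\|_N).
\end{equation}

\begin{prop}\label{prop-reg}
There is $C_1$ such that the following holds for large $\gamma$ and $C_1\gamma^{-2}\le\varphi\le\varphi_0$. Suppose that
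\begin{equation}\label{eqw}
(P_\theta-z)w=\gamma^{-1}f,\qquad f=\Pi_kf .
\end{equation}
Put $u=\Pi_kw$ and $w'=w-u$. Assume that $u\in E$, and that $\na_xu$, $\sH w'$ and $\na_xf$ belong to $H^N(\bR^n;L^2_v)$ for all $N$. Then
\[
\|\na_xw\|_4+\|F_\theta w\|_4+\gamma\|\sH w'\|_4\le CY,\qquad Y:=\|u\|_E+\|\na_xf\|_4 .
\]
\end{prop}

The qualitative assumptions hold whenever $w\in D(P_\theta)$ and $f$ is a Schwartz function. Indeed, $\w{D_x}^{1/3}\sH(P^0_\theta+\frac n2\gamma)^{-1}$ is bounded by \eqref{sub}, so each use of the equation gains one third of a derivative for $\sH w$.

\begin{proof}
Apply $1-\Pi_k$ to \eqref{eqw} and invert $\gamma H_0-z$ on its range. This gives
\begin{equation}\label{wprime}
\gamma\|\sH w'\|_N\le C(\|\na_xw\|_N+\|F_\theta w\|_N).
\end{equation}
Let $\ep>0$ be small. By \eqref{QR}, we can choose $L\ge1$ and $C_1$ so that $\|\gamma^{-1}QR^0(\xi)\|\le\ep$ for $|\xi|>L$. Split $w=w_<+w_>$ according to $|\xi|\le L$ and $|\xi|>L$. Then
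\[
w_>=1_{|\xi|>L}R^0(h-W_\theta w_>),\qquad h=1_{|\xi|>L}(\gamma^{-1}f-W_\theta w_<).
\]

Since $\|w_>\|_E\le C\|\na_xw\|$, we have $\|w_<\|_E\le C\|w\|_E$. By \eqref{leib} and \eqref{wprime}, it follows that $\|W_\theta w_<\|_6\le C_L\|w\|_E$. As $\Pi_kW_\theta\Pi_k=0$, also $\gamma\|\Pi_kW_\theta w_<\|_5\le C_L\gamma\|w'\|\le C_L\|w\|_E$. The bound on $Q-\Pi_k$ now yields
\[
\gamma\|Qh\|_5+\|h\|_5\le C_LY',\qquad Y':=\|w\|_E+\|\na_xf\|_4 .
\]

Let $\alpha_1$ and $\alpha_2$ be the $L^2$-norms of $\w\xi^5\sfa$ and $\w\xi^5\sfb$, where $\sfa,\sfb$ are attached to $w_>$. From \eqref{conv}, \eqref{hatF} and Young's inequality,
\[
\alpha_1\le C\ep(\alpha_1+\alpha_2)+C_LY',\qquad\alpha_2\le C(\alpha_1+\gamma^{-1}\alpha_2)+C_LY',
\]
with $C$ independent of $L$. For $\ep$ small this gives $\|w_>\|_5\le CY'$, hence $\|\na_xw\|_4\le CY'$. By \eqref{leib} and \eqref{wprime}, the assertion holds with $Y'$ in place of $Y$. Finally, $Y'\le Y+C\|w'\|_1\le Y+C\gamma^{-1}Y'$.
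\end{proof}

\section{Reduction to the Witten Laplacian}\label{s3}

\subsection{The equation at the level \texorpdfstring{$k$}{k}}

\begin{lemma}\label{lem-level}
Under the hypotheses of Proposition \ref{prop-reg},
\begin{equation}\label{red}
(S_\theta-\eta)u=f+\gamma^{-2}(Ah_+-A^\dag h_-),
\end{equation}
where $\|h_\pm\|_2+\|A^\dag u\|_4+\|Au\|_4\le CY$ and, in $L^2$,
\[
h_+=\tfrac12A(A^\dag)^2u-\eta A^\dag u+O(\gamma^{-1}Y),\qquad h_-=\tfrac12A^\dag A^2u+\eta Au+O(\gamma^{-1}Y).
\]
\end{lemma}
\begin{proof}
The components $w_j=\Pi_jw$, with $w_j=0$ for $j<0$, satisfy
\[
\big(\gamma(j-k)-\gamma^{-1}\eta\big)w_j+A^\dag w_{j-1}-Aw_{j+1}=\gamma^{-1}\delta_{jk}f .
\]
Proposition \ref{prop-reg} bounds $A^\dag u$ and $Au$, and gives $\|w_j\|_4\le C\gamma^{-1}Y$ for $j\neq k$. The equations then give $\|w_j\|_3\le C\gamma^{-2}Y$ for $|j-k|=2,3$. Put
\[
h_+=\gamma^2Aw_{k+2}+\eta\gamma w_{k+1},\qquad h_-=\gamma^2A^\dag w_{k-2}-\eta\gamma w_{k-1}.
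\]
The equations $j=k\pm1$ read $\gamma w_{k+1}=-A^\dag u+\gamma^{-2}h_+$ and $\gamma w_{k-1}=-Au+\gamma^{-2}h_-$. Inserting them in the equation $j=k$ gives \eqref{red}. Inserting them in the equations $j=k\pm2$ gives $2\gamma^2w_{k+2}=(A^\dag)^2u$ and $2\gamma^2w_{k-2}=A^2u$, up to $O(\gamma^{-1}Y)$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(a)]
By (W1), we may assume $|\eta|\le C_0$. Let $w$ be an eigenfunction of $P_\theta$. Then $u\ne0$ by Proposition \ref{prop-reg}, and \eqref{red} gives $\|(S_\theta-\eta)u\|\le C\gamma^{-2}\|u\|_1$. By ellipticity, $\|u\|_2\le C\|u\|$. Hence
\begin{equation}\label{quasi}
\|(S_\theta-\eta)u\|\le C\gamma^{-2}\|u\|,
\end{equation}
which is the first assertion.

If $\arg\eta\ge0$, the essential spectrum does not meet $z$ when $\varphi$ decreases to $C_1\gamma^{-2}$. So $z$ is still an eigenvalue at this angle, and \eqref{quasi} holds there. At this angle, $\|(S_\theta-S)u\|\le C\gamma^{-2}\|u\|_2$. Since $S$ is self-adjoint, \eqref{dist} follows.

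The closure of a bounded component of the set \eqref{dist} lies in $\{|\arg\eta-\pi|\le\frac\pi6\}\subset\Lambda_\delta$. Its boundary carries no pole for any friction $\gamma'\ge\gamma$. The number of poles inside is therefore independent of $\gamma'$. Letting $\gamma'\to\infty$, we find it from (W2).
\end{proof}

\subsection{A finite-dimensional reduction}\label{ss-fin}
Let $\phi_1,\dots,\phi_m$, $m\ge0$, be real $\Ran\Pi_k$-valued functions, each a polynomial times $e^{-|x|^2}$. Put $\Phi c=\sum c_j\phi_j$ for $c\in\bC^m$, and
\[
K_\theta=\Phi_\theta\Phi_{\bar\theta}^*,\qquad P^K_\theta=P_\theta+\gamma^{-1}K_\theta,\qquad\vL(\eta)=S_\theta+K_\theta-\eta .
\]
Whenever the inverses exist, define the $m\times m$ matrices
\[
M_\gamma(\eta)=\gamma^{-1}\Phi_{\bar\theta}^*(P_\theta^K-z)^{-1}\Phi_\theta,\qquad M_\infty(\eta)=\Phi_{\bar\theta}^*\vL(\eta)^{-1}\Phi_\theta .
\]
By dilation analyticity, they do not depend on $\theta$. By the Weinstein--Aronszajn formula \cite[IV.6]{k}, the poles are the zeros of $\det(M_\gamma-1)$, with multiplicity. In the same way, the eigenvalues of $S_\theta$ are the zeros of $\det(M_\infty-1)$.

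\begin{prop}\label{prop-M}
Fix $\theta$. Suppose that $\vL(\eta)^{-1}$ exists and is uniformly bounded from $E^*$ to $E$, for $\eta$ in some subset of $\Lambda_\delta\cap\{|\eta|\le C_0\}$. For large $\gamma$, $P^K_\theta-z$ is then invertible on this whole subset, and $M_\gamma=M_\infty+O(\gamma^{-2})$ uniformly there.
\end{prop}
\begin{proof}
Let $(P_\theta^K-z)w=\gamma^{-1}\Phi_\theta c$. Lemma \ref{lem-level} applies with $f=\Phi_\theta c-K_\theta u$, and $Y\le C(|c|+\|u\|_E)$. Since $A$ and $A^\dag$ map $L^2$ into $E^*$,
\begin{equation}\label{uE}
\|u-\vL^{-1}\Phi_\theta c\|_E=\gamma^{-2}\|\vL^{-1}(Ah_+-A^\dag h_-)\|_E\le C\gamma^{-2}(|c|+\|u\|_E).
\end{equation}
For $c=0$ this forces $u=0$, hence $w=0$. Being Fredholm of index zero, $P^K_\theta-z$ is invertible. As $M_\gamma c=\Phi_{\bar\theta}^*u$, the last assertion follows from \eqref{uE}.
\end{proof}

More precisely, let $y_i=\vL^{-1}\phi_{i,\theta}$, and let $h_\pm$ correspond to $\Phi c=\phi_j$. Then
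\begin{equation}\label{Mdiff}
\gamma^2(M_\gamma-M_\infty)_{ij}=(A^\dag y_i,h_+)-(Ay_i,h_-).
\end{equation}

We shall always choose the $\phi_j$ \emph{dual} to a real basis $u_1,\dots,u_m$ of a kernel $\ker(S-\eta_0)$, $\eta_0\le0$, in the sense that $(\phi_i,u_j)=\delta_{ij}$. Then $S+K-\eta_0$ is injective. Indeed, pairing $(S-\eta_0)u=-Ku$ with the $u_j$ gives $\Phi^*u=0$, so $u$ lies in the kernel and must vanish. Moreover, $(S+K-\eta_0)u_j=\phi_j$.

\subsection{The case of one open channel}

\begin{prop}\label{prop-one}
Let $k=1$ and $z_0=\gamma+\lambda/\gamma\in\,]0,\gamma[$, and suppose that $P^K_\theta-z_0$ is invertible. Then $\Im\w{c,M_\gamma(\lambda)c}\le0$ for all $c\in\bC^m$. If $z_0$ is a pole, it is an eigenvalue of $P$.
\end{prop}
\begin{proof}
Here $\gamma$ is fixed. For small $\ep>0$, the undilated function $w_\ep=(P^K-z_0-i\ep)^{-1}\Phi c$ exists. Since $JP^K$ is symmetric and $J\Phi=-\Phi$,
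\begin{equation}\label{krein}
\gamma\,\Im\w{c,M_\gamma(\lambda+i\gamma\ep)c}=-\ep\w{Jw_\ep,w_\ep}.
\end{equation}

We claim that $\w{Jw_\ep,w_\ep}\to+\infty$ along any sequence $\ep\to0$ for which $\|w_\ep\|\to\infty$. Let $y=w_\ep/\|w_\ep\|$, so that $(P^K-z_0)y\to0$. The scalar products of $w_\ep$ with dilation-analytic vectors stay bounded, because $P^K_\theta-z_0$ is invertible. Hence $y\to0$ weakly, and relative compactness gives $(P^0-z_0)y\to0$.

Let $Q_0=1_{|\xi|\le\gamma}\Pi_0^\zeta$. As in Lemma \ref{lem-Q}, $P^0-z_0$ has a bounded inverse on $\Ran(1-Q_0)$. Thus $y-Q_0y\to0$. For real $\zeta$ with $|\zeta|\le1$, one has $\w{Je_0(\zeta),e_0(\zeta)}=1$ and $\|e_0(\zeta)\|\le C$. So $J$ is uniformly positive on $\Ran Q_0$, and the claim follows.

By the claim, $\w{Jw_\ep,w_\ep}$ is bounded from below. Letting $\ep\to0$ in \eqref{krein} proves the first assertion. If $z_0$ is a pole, take $c\neq0$ with $M_\gamma(\lambda)c=c$. The left-hand side of \eqref{krein} is then $O(\ep)$, so $w_\ep$ is bounded by the claim. A weak limit $w\in L^2$ satisfies $(P^K-z_0)w=\Phi c$ and $\gamma^{-1}\Phi^*w=c$. Thus $w\ne0$ and $Pw=z_0w$.
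\end{proof}

\section{Poles near the thresholds}\label{s4}

In this section $\rho>1$, and $\theta$ is fixed. By Hardy's inequality, the norm of $E$ is equivalent to $\|\na u\|+\|u\|_{L^2(|x|<1)}$, and $\w x^{-t}:E\to L^2$ is compact for $t>1$. The constants belong to $E$ if and only if $n\le2$. Since $\vW_\theta=O(\w x^{-1-\rho})$, the operator $S_\theta:E\to E^*$ is Fredholm of index zero.

\subsection{Zero-energy states}
Let $u_1,\dots,u_m$ be a real basis of $\vN$, with dual functions $\phi_j$. Then $S+K:E\to E^*$ is invertible. By dilation analyticity, so is $S_\theta+K_\theta$. The functions $u_{j,\theta}=(S_\theta+K_\theta)^{-1}\phi_{j,\theta}$ continue the dilates of the $u_j$ holomorphically. They satisfy $(\phi_{i,\theta},u_{j,\theta})=\delta_{ij}$, and they form a basis of $\ker S_\theta$.

Let $E_\eta$ be the space $H^1$ with the norm $\|u\|_\eta^2=\|u\|_E^2+|\eta|\|u\|^2$.

\begin{lemma}\label{lem-unif}
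If $r_*$ is small, $\vL(\eta)^{-1}:E_\eta^*\to E_\eta$ is uniformly bounded for $\eta\in\Omega$. Moreover, $\vL(\eta)^{-1}\phi_{j,\theta}\to u_{j,\theta}$ in $E$ as $\eta\to0$ in $\Omega$.
\end{lemma}
\begin{proof}
Write $\vL=e^{-2\theta}(-\Delta+\w x^{-4})-\eta+\mathcal C$, where $\mathcal C:E\to E^*$ is compact. Since $e^{2\theta}\eta$ avoids a sector around $\bR_+$,
\[
c\|u\|_\eta^2\le|\w{u,\vL u}|+|\w{u,\mathcal Cu}|.
\]
Suppose that $\|u\|_\eta=1$ and $\|\vL u\|_{E_\eta^*}\to0$ along a sequence $\eta\to0$. Any weak limit in $E$ is annihilated by $S_\theta+K_\theta$, so it is zero. Then $\mathcal Cu\to0$, a contradiction. As $\vL$ has index zero, the first assertion follows. The second follows from
\[
\vL y-\phi_{j,\theta}=(S_\theta+K_\theta)(y-u_{j,\theta})-\eta y,
\]
with $y\in C_0^\infty$ close to $u_{j,\theta}$ in $E$.
\end{proof}

Write $x=r\omega$ with $|\omega|=1$. We use the classical multipole expansion \cite{me}. If $u=O(r^{-t})$ and $\Delta u=O(r^{-t'-2})$ with $t<t'\notin\mathbb Z$, then $u$ is a finite sum of homogeneous harmonic functions which are $O(r^{-t})$ (and possibly $\log r$, if $n=2$), plus a remainder $y$ with $|y|+r|\na y|=O(r^{-t'})$.

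For $u\in\vN\setminus\{0\}$, Hardy's inequality and interior estimates give $u_\theta=O(r^{-t})$ for all $t<\frac n2-1$. We apply the expansion repeatedly to $\Delta u_\theta=e^{2\theta}\vW_\theta u_\theta$, with small increments of $t$, until a harmonic term appears or $t>\frac n2$. The logarithm is excluded by $\na u_\theta\in L^2$. The coefficients are holomorphic in $\theta$, so they are determined by real dilations. For some $\ep\in\,]0,\frac12[$, one of the following therefore holds.
\begin{itemize}
\item \emph{Type} e: $u_\theta=O(r^{-n/2-\ep})$, so that $u\in L^2$.
\item \emph{Type} $\beta$: $u_\theta=r^{\beta-n/2}\big(e^{\beta\theta}\ell(\omega)+O(r^{-\ep})\big)$, where $r^{\beta-n/2}\ell(\omega)$ is harmonic and non-zero, and $0\le\beta\le1$. This expansion can be differentiated once.
\end{itemize}
The possible values are $\beta=\frac12$ for $n=1,3$, $\beta=0$ for $n=2,4$, and $\beta=1$ for $n=2$.

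We choose the basis so that its elements of type e are orthonormal in $L^2$ and, for each $\beta$, the coefficients $\ell_j$ of its elements of type $\beta$ are orthonormal in $L^2(\bS^{n-1})$. According as $u_j$ has type e, $0$, $\frac12$ or $1$, put
\[
\sigma_j(\eta)=\eta,\qquad-\tfrac12\eta\log(-\eta),\qquad-\sqrt{-\eta},\qquad\text{or}\qquad2/\log(-\eta).
\]
The branches are real for $\eta<0$ and are continued to $\Lambda_\delta$.

\begin{lemma}\label{lem-Minf}
As $\eta\to0$ in $\Lambda_\delta$, one has $(M_\infty(\eta)-1)_{ij}=\sigma_j\delta_{ij}+o(|\sigma_i\sigma_j|^{1/2})$.
\end{lemma}
\begin{proof}
We omit the subscript $\theta$ on $u_j$ and $\phi_j$. Let $\tilde u_j=\chi_j(r)u_j$ and $\varrho_j=(S_\theta-\eta)\tilde u_j$. The cut-offs $\chi_j$, chosen below, equal $1$ for $r\le\frac12|\log|\eta||$. Up to errors $O(|\eta|^\infty)$, we thus have $\vL\tilde u_j=\phi_j+\varrho_j$, and hence
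\[
(M_\infty-1)_{ij}=-(\tilde u_i,\varrho_j)+(\vL^{-1}\varrho_i,\varrho_j).
\]
By Lemma \ref{lem-unif}, it suffices to prove
\begin{equation}\label{goal}
\|\varrho_j\|_{E^*_\eta}=o(|\sigma_j|^{1/2}),\qquad(\tilde u_i,\varrho_j)=-\sigma_j\delta_{ij}+o(|\sigma_i\sigma_j|^{1/2}).
\end{equation}

Let $\|y\|_E\le1$ and $r\ge2$. Integration along rays gives $\|y(r\,\cdot)\|_{L^2(\bS^{n-1})}\le Cr^{1-n/2}$, with an extra factor $(\log r)^{1/2}$ if $n=2$. By the Poincar\'e and trace inequalities on annuli, this factor affects only the spherical mean of $y$. For $n=2$ and $\beta=0$, $\ell$ has mean zero. So, after decreasing $\ep$, an element $u_j$ of type $\beta$ satisfies
\begin{equation}\label{sph}
\Big|\int_{|x|=r}u_j\cdot y\Big|\le Cr^\beta,\qquad\int_{|x|=r}\big|(r\p_r+\tfrac n2-\beta)u_j\big|\,|y|\le Cr^{\beta-\ep},
\end{equation}
with an extra factor $(\log r)^{1/2}$ in the first bound if $\beta=1$. Let $\kappa=e^\theta\sqrt{-\eta}$, so that $\Re\kappa\ge c|\kappa|$. We first take $u_i$ and $u_j$ of the same type.

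\emph{Type} e. Take $\chi_j=1$, so that $\varrho_j=-\eta u_j$. Approximating $u_j$ in $L^2$ by compactly supported functions gives $\|\varrho_j\|_{E_\eta^*}=o(|\eta|^{1/2})$. By dilation analyticity, $(u_i,u_j)=\delta_{ij}$.

\emph{Types $\frac12$ and $0$.} Take $\chi_j=e^{-\kappa(r-R)_+}$. Then
\[
e^{2\theta}\varrho_j=\kappa^21_{r<R}\,u_j+\kappa\,\delta_{r=R}\,u_j+\kappa\chi_j1_{r>R}\big(2\p_r+\tfrac{n-1}r\big)u_j .
\]
For $\beta=\frac12$, let $R=|\kappa|^{-1/2}$. By \eqref{sph},
\begin{align*}
\|\varrho_j\|_{E^*_\eta}&\le C\big(|\kappa|^2R^{3/2}+|\kappa|R^{1/2}+|\kappa|^{1/2+\ep}\big)=o(|\kappa|^{1/2}),\\
(\tilde u_i,\varrho_j)&=e^{-\theta}\kappa\,\delta_{ij}+O(|\kappa|^2R+|\kappa|R^{-\ep}),
\end{align*}
where the main term comes from the sphere $r=R$. For $\beta=0$, let $R=|\kappa|^{-1}$. Then $\|\varrho_j\|_{E^*_\eta}=O(|\kappa|)$ and $(\tilde u_i,\varrho_j)=-\eta\,\delta_{ij}\log R+O(|\eta|)$, where the main term comes from the ball $r<R$.

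\emph{Type $1$.} Let $R=|\log|\kappa||$ and $\Lambda=-\log(|\kappa|R)$. Take $\chi_j=\min\{1,\Lambda^{-1}\log_+(1/(|\kappa|r))\}$. Then
\[
e^{2\theta}\varrho_j=\kappa^2\tilde u_j+\Lambda^{-1}\Big(R^{-1}\delta_{r=R}-|\kappa|\,\delta_{r=1/|\kappa|}+\tfrac2r1_{R<r<1/|\kappa|}\,\p_r\Big)u_j .
\]
In $E_\eta^*$, the term on $r=R$ is $O(\Lambda^{-1}(\log R)^{1/2})$. The other terms are $O(\Lambda^{-1})$, by $|\kappa|\|\tilde u_j\|\le C/\Lambda$, the rescaled trace inequality and \eqref{sph}. The sphere $r=R$ gives the main term of $(\tilde u_i,\varrho_j)=\Lambda^{-1}(\delta_{ij}+o(1))$.

\emph{Different types.} As $(\tilde u_i,\varrho_j)$ is symmetric in $i,j$, we may assume that $u_j$ decays faster than $u_i$. Then $(\tilde u_i,\varrho_j)=-\eta(\tilde u_i,u_j)$. This is $O(|\eta|)$, $O(|\eta|^{3/4+\ep/2})$ or $O(|\eta|^{1/2}/\Lambda)$, according as $u_i$ has type $0$, $\frac12$ or $1$. In each case it is $o(|\sigma_i\eta|^{1/2})$, which completes the proof of \eqref{goal}.
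\end{proof}

\subsection{The pole-free region}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
By Lemma \ref{lem-unif}, Proposition \ref{prop-M} applies on $\Omega$. If $\vN=\{0\}$, then $K=0$, and there is neither an eigenvalue of $S_\theta$ nor a pole. In general, after decreasing $r_*$, Lemma \ref{lem-Minf} gives $\|(M_\infty-1)^{-1}\|\le C/|\eta|$ on $\Omega$. So $S_\theta$ has no eigenvalue there, and $M_\gamma-1$ is invertible unless $|\eta|\le C\gamma^{-2}$.

Now let $k=0$. Then $\w{u,Su}=\|A^\dag u\|^2$ and $V$ is bounded. Hence $\vN=\{0\}$ if $n\ge3$. If $n\le2$, $\ker S_\theta$ is spanned by $\vM=e^{-V(e^\theta x)/2}\psi_0$, and $P_\theta\vM=0$.

Suppose that there are poles along a sequence $\gamma\to\infty$, $\eta\to0$ in $\Lambda_\delta$. Let $w$ be an eigenfunction. Write $\Pi_0w=g(x)\vM$, normalized by $\|\na g\|^2+|\eta|\|g\|^2=1$, and let $g_0$ be the mean of $g$ on the unit ball. We apply Lemma \ref{lem-level} to $w-g_0\vM$, with $f=\eta g_0\vM$. Here $Y\le C$, by Poincar\'e's inequality. We obtain
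\[
(S_\theta-\eta)(g\vM)=\gamma^{-2}Ah_+,\qquad\|h_+\|+\|\na g\|_1\le C .
\]
Any weak limit of $(g-g_0)\vM$ in $E$ lies in $\ker S_\theta=\bC\vM$. Hence $\na g\to0$ weakly, and strongly in $L^2_{\rm loc}$. Also $|\eta|^{1/2}g\to0$ in $L^2_{\rm loc}$, since this sequence is bounded in $L^2$ and its gradient tends to $0$. Pairing the equation with $\bar g\vM$ gives
\[
\int e^{-V(e^\theta x)}\big(e^{-2\theta}|\na g|^2-\eta|g|^2\big)\,dx=O(\gamma^{-2}).
\]
Bounded sets contribute $o(1)$ to this integral. Moreover, $V(e^\theta x)$ is bounded, and its imaginary part tends to $0$ at infinity. As $\eta\in\Lambda_\delta$, the integral stays away from $0$. This contradiction shows that $\Omega$ contains no pole if $r_*$ is small and $\gamma$ is large.
\end{proof}

\subsection{Poles created by zero-energy states}
Define a Hermitian form on $\vN$ by
\[
q(u)=\tfrac12\big(\|(A^\dag)^2u\|^2-\|A^2u\|^2\big)\qquad(\theta=0).
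\]
Assume that $\vN$ has no element of type $1$, and that $q$ is non-degenerate on $\vN$ and on $\vN\cap L^2$. We take the basis elements outside $L^2$ in the $q$-orthogonal complement of $\vN\cap L^2$. The normalized basis can then be chosen to diagonalize $q$. Put $q_j=q(u_j)\neq0$.

\begin{theorem}\label{th-count}
Under these assumptions and for large $\gamma$, each $u_j$ produces one pole $z_j$ with $\eta\in\Omega$, except that those of type $\frac12$ with $q_j<0$ produce none. There is no other pole with $\eta\in\Omega$. According as $u_j$ has type \textup{e}, $0$ or $\frac12$,
\[
z_j-\gamma k\sim-\frac{q_j}{\gamma^3},\qquad z_j-\gamma k\sim-\frac{q_j}{\gamma^3\log\gamma},\qquad z_j-\gamma k\sim-\frac{q_j^2}{\gamma^5}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{th1}(b), it suffices to consider $|\eta|\le C\gamma^{-2}$ with $C$ large. Let $\gamma\to\infty$ in \eqref{Mdiff}. By Lemma \ref{lem-unif} and \eqref{uE}, $y_i\to u_{i,\theta}$ and $u\to u_{j,\theta}$ in $E$. So $A^\dag u$ and $Au$ converge in $L^2$. Being bounded in $H^4$, they converge in $H^2$. By Lemma \ref{lem-level}, the right-hand side of \eqref{Mdiff} tends to
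\[
\tfrac12\big((A^\dag)^2u_{i,\theta},(A^\dag)^2u_{j,\theta}\big)-\tfrac12\big(A^2u_{i,\theta},A^2u_{j,\theta}\big).
\]
This equals $q_j\delta_{ij}$ by dilation analyticity. With $n_j=|\sigma_j|+\gamma^{-2}$, Lemma \ref{lem-Minf} now gives, uniformly,
\begin{equation}\label{Mexp}
(M_\gamma(\eta)-1)_{ij}=(\sigma_j(\eta)+\gamma^{-2}q_j)\delta_{ij}+o(\sqrt{n_in_j}).
\end{equation}
Therefore $\det(M_\gamma-1)=\prod_j(\sigma_j+\gamma^{-2}q_j)+o(\prod_jn_j)$.

On $\Lambda_\delta$, the function $-\sqrt{-\eta}$ avoids a sector around $\bR_+$. So a factor of type $\frac12$ with $q_j<0$ has modulus at least $cn_j$. For every other factor, let $\eta_j/\gamma$ be the asymptotic value in the statement, and fix a small $\ep>0$. This factor has exactly one zero in the disc $|\eta-\eta_j|<\ep|\eta_j|$, and its modulus is at least $c_\ep n_j$ outside the disc. Any two of these discs coincide or are disjoint. The result follows from Rouch\'e's theorem.
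\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(c)]
For $k=1$ one has $A^2u=0$, so $q\ge0$. Suppose that $q(u)=0$ for a real $u=e^{-V/2}g\in\vN$. Then $(a^*\cdot\na_x)^2g=0$ and $\na_xg\in L^2$. Since $a^*\cdot\xi$ is injective for $\xi\ne0$, the Fourier transform shows that $g$ is a constant vector of $\Ran\Pi_1\simeq\bC^n$. The equation $Su=0$ then reads $({\rm Hess}\,V)g=0$. If $g\neq0$, $\na V$ is constant along the lines of direction $g$, hence zero by \eqref{ass}. As $V$ is non-constant, $q$ is positive definite. Theorem \ref{th-count} thus gives the number and the location of the poles, and shows that $\arg\eta\to\pi$.

Let $\eta$ be such a pole, and let $M_\gamma(\eta)c=c$ with $|c|=1$. Put $\mu(\eta')=\w{c,(M_\gamma(\eta')-1)c}$. From $\mu(\eta)=0$ and \eqref{Mexp}, we get $\gamma^{-2}\le C\sum|\sigma_j(\eta)||c_j|^2$. On the segment from $\Re\eta$ to $\eta$, one has $\Re\sigma_j'\ge\frac14|\sigma_j(\eta)|/|\eta|$. By Cauchy's inequality, the error in \eqref{Mexp} contributes $o(|\eta|^{-1}\sum n_j|c_j|^2)$ to $\mu'$. Hence $\Re\mu'>0$ on the segment. Now
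\begin{equation}\label{segment}
0=\Im\mu(\eta)=\Im\mu(\Re\eta)+\Im\eta\int_0^1\Re\mu'(\Re\eta+it\,\Im\eta)\,dt,
\end{equation}
and $\Im\mu(\Re\eta)\le0$ by Proposition \ref{prop-one}. So $\Im\eta\ge0$. If $\Im\eta>0$, the pole is an eigenvalue of $P$. If $\Im\eta=0$, it is one by Proposition \ref{prop-one}.
\end{proof}

\begin{rmk}\label{rmk-opt}
(i) Let $k=1$, $n\ge5$ and $\rho>1$, and let $V$ have a non-degenerate local minimum. For the potential $gV$, $S$ is coercive on $E$ when $g>0$ is small, and has a negative eigenvalue when $g$ is large \cite[Theorem 5.2]{w4}. At the first $g$ where coercivity fails, $\{0\}\ne\vN\subset L^2$. Poles with $|z-\gamma|\asymp\gamma^{-3}$ therefore do occur.

(ii) Let $n=1$, $k\ge1$ and $V=-(2k+1)\log\w x$, so that $\rho=1$. Then $\vW\sim-(k+\frac12)^2x^{-2}$, and the negative eigenvalues of $S$ accumulate at $0$. No radius $r_*$ as in Theorem \ref{th1}(b) exists.
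\end{rmk}

\section{Poles below the thresholds}\label{s5}

We return to arbitrary $\rho>0$, with $k\ge1$. Let $\eta_0<0$ be an eigenvalue of $S$, and let $z$ be one of the poles that it produces. Put $\lambda=\Re\eta$, so that $\lambda\to\eta_0$, and $r_d=(d\gamma^2+\lambda)^{1/2}$.

\subsection{An alternating golden rule}
Let $\delta_0>0$ and $s>n+1$ be such that, for $\theta=i\varphi$ with $|\varphi|$ small,
\begin{equation}\label{hyp}
|\hat F_\theta(\xi)|\le C|\xi|^{-s}e^{-(\delta_0-C|\varphi|)|\xi|},\qquad|\xi|\ge1 .
\end{equation}
This holds for every $\delta_0<\delta_V$ and every $s$. Indeed, the functions $F_\theta(\cdot+iy)$, $|y|\le\delta_0$, obey the same symbol estimates as $F_\theta$, so their Fourier transforms $e^{-y\cdot\xi}\hat F_\theta$ obey \eqref{hatF}. In our examples, \eqref{hyp} will hold with $\delta_0=\delta_V$. Put
\[
\varepsilon_d=\gamma^{n-1-2s}e^{-2\delta_0\sqrt d\,\gamma},\qquad1\le d\le k .
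\]

\begin{theorem}\label{th-fgr}
Assume \eqref{hyp}. There are a normalized $u\in\ker(S-\eta_0)$, which may depend on $\gamma$, and real numbers $\Gamma_d=O(\varepsilon_d)$ such that
\[
\Im z=(1+o(1))\sum_{d=1}^k(-1)^{d-1}\Gamma_d,\qquad\Gamma_1\ge0,
\]
and
\begin{equation}\label{Gamma}
\Gamma_d=\frac{\pi\gamma\,r_d^{n-2}}{2(2\pi)^n}\int_{\bS^{n-1}}\|B_d(r_d\omega)\|^2\,d\omega+o(\varepsilon_d),
\end{equation}
where $B_d(\xi)=-\Pi_{k-d}\,e^{-2i\gamma^{-1}\xi\cdot\na_v}\,\widehat{Wu}(\xi)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $\delta_0\in\,]\frac c2,\delta_V[$. For $k\ge2$, Theorem \ref{th-fgr} gives $-C\varepsilon_2\le\Im z\le C\varepsilon_1$. For $k=1$ it gives $\Im z\ge0$, and a real pole is an eigenvalue by Proposition \ref{prop-one}, with $K$ chosen as below.
\end{proof}

We turn to Theorem \ref{th-fgr}. Choose the $\phi_j$ dual to a real orthonormal basis $(u_j)$ of $\ker(S-\eta_0)$. Then $M_\infty(\eta_0)=M_\infty'(\eta_0)=1$. Proposition \ref{prop-M} applies in a fixed disc around $\eta_0$, so $M_\gamma'=1+o(1)$ between $\lambda$ and $\eta$. Take $c$ with $M_\gamma(\eta)c=c$ and $|c|=1$, and put $u=\sum c_ju_j$. As in \eqref{segment},
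\begin{equation}\label{Imz}
\Im z=-(1+o(1))\,\gamma^{-1}\,\Im\w{c,M_\gamma(\lambda)c}.
\end{equation}
From now on $|\varphi|\le1/\gamma$, and $R^0$ is taken at the real energy $\gamma k+\lambda/\gamma$.

\subsection{Closing the lower channels}
For $1\le d\le k$, let $D_d=\gamma^{-1}(e^{-2\theta}\xi^2-r_d^2)$ and $\vartheta_d=e^{-D_d^2}$. We have
\[
|D_d|\ge\tfrac12\big||\xi|-r_d\big|,\qquad|\Im D_d|\le2|\zeta|^2\le C(1+\gamma^{-1}|D_d|).
\]
Also $\|\sH^2e_\alpha(\zeta)\|\le Ce^{3|\zeta|^2}$. Consequently
\begin{equation}\label{gauss}
|\vartheta_d(\xi)|\,\|\sH^2e_\alpha(\zeta)\|\le Ce^{-c(|\xi|-r_d)^2},\qquad|\alpha|\le k .
\end{equation}
Off $Z_d$, the right-hand side is $O(e^{-c\gamma^2})$. Define the Fourier multipliers
\begin{gather*}
\vE_d=\vartheta_d\sum_{|\alpha|=k-d}(\psi_\alpha,\cdot)\,e_\alpha(\zeta),\qquad\vF_d=\vartheta_d\sum_{|\alpha|=k-d}(e_\alpha(\zeta),\cdot)\,\psi_\alpha,\\
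G_p=R^0-\sum_{p<d\le k}\vE_dD_d^{-1}\vF_d,\qquad0\le p\le k .
\end{gather*}
Thus $G_k=R^0$. Since $\vE_d\vF_d=\vartheta_d^2\Pi^\zeta_{k-d}$, the singularities of $G_0$ at $D_d=0$ are removable. So $G_0$ is holomorphic in $\theta$ across $\varphi=0$. For $p\ge1$, we use $G_p$ only at $\varphi=\pm1/\gamma$, where $|D_d|\ge1$. With $\tW=W_\theta+\gamma^{-1}K_\theta$, we have
\begin{equation}\label{sym}
G_{p,\theta}^*=JG_{p,\bar\theta}J,\qquad\tW_\theta^*=J\tW_{\bar\theta}J,\qquad\vE_{d,\theta}^*J=(-1)^{k-d}\vF_{d,\bar\theta}.
\end{equation}

Let $G$ be any of the $G_p$. It commutes with $Q$. Put $T=\gamma^{-1}QG$ and $T'=\gamma(1-Q)G$. By \eqref{QR}, \eqref{gauss} and Lemma \ref{lem-Q},
\begin{equation}\label{T}
\|T(\xi)\|\le C\,\mathsf t(\xi)\le C\w\xi^{-1},\qquad\|\sH T'(\xi)\|\le C,
\end{equation}
where $\mathsf t=\w\xi^{-2}$ on $Z_0$, $\mathsf t=\gamma^{-1}$ on $Z_1,\dots,Z_k$, and $\mathsf t=0$ elsewhere. Introduce the norms
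\[
\|w\|_+=\|Qw\|+\gamma\|\sH(1-Q)w\|,\qquad\|f\|_-=\gamma\|Qf\|+\|f\| .
\]
By \eqref{conv}, \eqref{gauss} and \eqref{T},
\begin{equation}\label{pm}
\begin{gathered}
\|\tW w\|_-\le C\|w\|_+,\qquad\|Gf\|_+\le C\|f\|_-,\\
\|\vE_dg\|_+\le C\|g\|,\qquad\|\vF_df\|\le C\gamma^{-1}\|f\|_- .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-inv}
For large $\gamma$, $1+\tW G$ is invertible, and its inverse is uniformly bounded for $\|\cdot\|_-$. Let $\fin=\gamma^{-1}\Phi_\theta c$, $f=(1+\tW G)^{-1}\fin$ and $w=Gf$. Then $\|w\|_+\le C$ and $\|Qw-u\|\to0$.
\end{lemma}
\begin{proof}
By \eqref{pm}, it suffices to invert $1+G\tW$ uniformly for $\|\cdot\|_+$. In the unknowns $w_1=Qw$ and $w_2=\gamma(1-Q)w$, the equation $w+G\tW w=y$ reads
\[
w_1+T(\gamma Q\tW Qw_1+\tW w_2)=Qy,\qquad w_2+T'\tW(Qw_1+\gamma^{-1}w_2)=y_2,
\]
where $y_2=\gamma(1-Q)y$. A Neumann series solves the second equation for $w_2$. The first becomes
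\[
\big(1+T\vU+O(\gamma^{-1})\big)w_1=Qy+O(\|\sH y_2\|),\qquad\vU=Q(\gamma W_\theta+K_\theta-W_\theta T'W_\theta)Q .
\]
The operator $\vU$ is uniformly bounded, by \eqref{conv}. As $\gamma\to\infty$, locally uniformly in $\xi$ and $\xi'$, we have $Q\to\Pi_k$, $\sH T'\to\sH(H_0-k)^{-1}(1-\Pi_k)$, and
\[
\gamma Q(\xi)\p_{v_l}Q(\xi')\to-2i\sum_m(\xi-\xi')_m\,\Pi_k\p_{v_l}\p_{v_m}\Pi_k .
\]
The last limit follows from $(e_\alpha(\zeta),\p_{v_l}e_{\alpha'}(\zeta'))=(\psi_\alpha,\p_{v_l}e_{\alpha'}(\zeta'-\zeta))$.

By \eqref{hatF}, large values of $|\xi-\xi'|$ contribute uniformly little. So, after a cut-off $1_{|\xi|\le L}$ on the left, the first and third terms of $\vU$ converge in norm. Using $\p_{v_l}=\frac12(a_l-a_l^*)$, we find their limits:
\begin{align*}
2\sum_{l,m}(\p_l\p_mV)\,\Pi_k\p_{v_l}\p_{v_m}\Pi_k&=\Big(-\tfrac12\Delta V-\sum_{l,m}(\p_l\p_mV)a_l^*a_m\Big)\Pi_k,\\
-\Pi_kW(H_0-k)^{-1}(1-\Pi_k)W\Pi_k&=\tfrac14|\na V|^2\,\Pi_k .
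\end{align*}
Moreover, $T\to(-\Delta-\eta_0)^{-1}\Pi_k$ in norm, and $\|T(\xi)\|\le C\w\xi^{-1}$. Hence $1+T\vU$ converges in norm to $1+(-\Delta-\eta_0)^{-1}(\vW+K)\Pi_k$. This operator is invertible because $S+K-\eta_0$ is. For $y=G\fin$, we have $Qy=T\Phi_\theta c$ and $\|\sH y_2\|=O(\gamma^{-1})$. Thus $w_1=(S+K-\eta_0)^{-1}\Phi c+o(1)=u+o(1)$.
\end{proof}

\begin{lemma}[Born approximation]\label{lem-born}
Let $f$ be as in Lemma \ref{lem-inv}, and let $\vB_d=-\vF_dW_\theta u_\theta$. Then $\|\vB_d\|=O(\varepsilon_d^{1/2})$ and $\|\vF_df-\vB_d\|=o(\varepsilon_d^{1/2})$.
\end{lemma}
\begin{proof}
Let $\varpi_s=(1+|\xi|^{\rho'-n})\w\xi^{-s}e^{-(\delta_0-C/\gamma)|\xi|}$, so that $|\hat F_\theta|\le C\varpi_s$. For $s'>n$ one has $\varpi_{s'}*\varpi_{s'}\le C\varpi_{s'}$, because one of $|\xi'|$ and $|\xi-\xi'|$ is at least $|\xi|/2$. We use this for $s'=s-1$ and $s'=s$.

We have $f=\gamma^{-1}\Phi_\theta c'-W_\theta w$ with $c'$ bounded. By \eqref{conv} and \eqref{T}, the functions attached to $w=Gf$ satisfy
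\[
\sfa\le C\mathsf t\,(\varpi_s+\varpi_{s-1}*\sfa+\varpi_s*\sfb),\qquad\sfb\le C(\varpi_s+\varpi_s*\sfa+\gamma^{-1}\varpi_s*\sfb).
\]
We iterate the second inequality. The remainder tends to $0$ in $L^2$, so $\sfb\le C(\varpi_s+\varpi_s*\sfa)$. Hence $\sfa\le C\mathsf t\,(\varpi_{s-1}+\varpi_{s-1}*\sfa)$.

Let $\nu$ be the sum of $1_{|\xi|\le L}\,\sfa\,d\xi$ and the unit mass at $0$. For fixed $L$, its total mass is bounded. The function $\sfa_>=1_{|\xi|>L}\,\sfa$ satisfies
\[
\sfa_>\le CL^{-1}(\varpi_{s-1}*\nu+\varpi_{s-1}*\sfa_>).
\]
For $L$ large, the same iteration gives $\sfa_>\le C\varpi_{s-1}*\nu$. Substituting back, we obtain
\begin{equation}\label{ab}
\sfa\le C\mathsf t\,(\varpi_{s-1}*\nu)\le C\varpi_s*\nu,\qquad\sfb\le C\varpi_s*\nu .
\end{equation}
For $|\xi|\ge L+1$, we have $\varpi_{s'}*\nu\le C\varpi_{s'}$. Since $|\hat\vW_\theta|\le C\varpi_{s-1}$, the same argument applies to the equation $(e^{-2\theta}\xi^2-\eta_0)\hat u_\theta=-\widehat{\vW_\theta u_\theta}$. It gives
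\begin{equation}\label{uhat}
\|\hat u_\theta(\xi)\|\le C\w\xi^{-1}\varpi_s(\xi),\qquad|\xi|\ge L+1 .
\end{equation}

Write $w=u_\theta+y_1+y_2$, where $\hat y_1=1_{Z_0}Q\hat w-\hat u_\theta$. The function $\|\sH\hat y_1(\xi)\|$ obeys the bound \eqref{uhat}. It tends to $0$ in $L^2$, by Lemma \ref{lem-inv} and the boundedness of $\sH^2Q$. Splitting the convolution at a large fixed radius, we get $\|\widehat{W_\theta y_1}\|=o(\varpi_s)$ uniformly on $Z_d$.

By \eqref{ab}, the two functions attached to $y_2$ are bounded by $C\gamma^{-1}\varpi_{s-1}$ and $C\varpi_s*\nu$. So \eqref{conv} gives $\|Q\widehat{W_\theta y_2}\|\le C\gamma^{-1}\varpi_s$ on $Z_d$. We have shown that, on $Z_d$,
\[
\|Q(\hat f+\widehat{W_\theta u_\theta})\|=o(\varpi_s),\qquad\|\widehat{W_\theta u_\theta}\|\le C\varpi_s .
\]
Finally, $\vF_d=\vF_dQ$ on $Z_d$, and $\int_{Z_d}e^{-c(|\xi|-r_d)^2}\varpi_s^2\,d\xi\le C\varepsilon_d$. The lemma follows from \eqref{gauss}.
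\end{proof}

\begin{proof}[Proof of Theorem \ref{th-fgr}]
Let $f_p=(1+\tW G_p)^{-1}\fin$ and $m_p=\gamma\w{\fin_{\bar\theta},G_{p,\theta}f_{p,\theta}}$, with $\theta=i/\gamma$. Then $m_k=\w{c,M_\gamma(\lambda)c}$. By dilation analyticity, $m_0$ can be evaluated at $\theta=0$, where it is real by \eqref{sym}. We have the identity
\begin{multline*}
G_d(1+\tW G_d)^{-1}-G_{d-1}(1+\tW G_{d-1})^{-1}\\
=(1+G_d\tW)^{-1}\vE_dD_d^{-1}\vF_d(1+\tW G_{d-1})^{-1}.
\end{multline*}
Together with \eqref{sym} and $J\fin=(-1)^k\fin$, it gives
\[
m_d-m_{d-1}=(-1)^d\gamma I_d,\qquad I_d=\w{(\vF_df_d)_{\bar\theta},\,D_d^{-1}(\vF_df_{d-1})_\theta}.
\]
Set $\Gamma_d=\Im I_d$. The formula for $\Im z$ now follows from \eqref{Imz}.

By Lemma \ref{lem-born}, $I_d=\w{\vB_{d,\bar\theta},D_d^{-1}\vB_{d,\theta}}+o(\varepsilon_d)=O(\varepsilon_d)$. By dilation analyticity, the main term equals $\w{\vB_d,(D_d-i0)^{-1}\vB_d}$ at $\theta=0$. There $\hat\vB_d=\vartheta_dB_d$ is continuous, and $\Im(D_d-i0)^{-1}=\frac{\pi\gamma}{2r_d}\delta_{|\xi|=r_d}$. This proves \eqref{Gamma}.

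It remains to show that $\Gamma_1\ge0$. Put
\[
g=\vF_1f_0,\qquad U=\vF_1(1+\tW G_0)^{-1}\tW\vE_1 .
\]
Both are holomorphic in $\theta$ across $\varphi=0$. By \eqref{sym}, $U_\theta^*=U_{\bar\theta}$. By \eqref{pm} and Lemma \ref{lem-inv}, $\|U\|\le C/\gamma$. The equation for $f_1$ gives $\vF_1f_1=g-UD_1^{-1}\vF_1f_1$. Hence $I_1=\gm(g,g;0)$, where
\[
\gm(g',g'';\tau)=\w{g'_{\bar\theta},(D_1+U_\theta-\tau)^{-1}g''_\theta},\qquad\theta=i/\gamma .
\]
This function is holomorphic near the half-strip $\{|\Re\tau|\le1,\ \Im\tau\ge0\}$, on which $|D_1-\tau|\ge1$. For large $\Im\tau$, dilation analyticity allows us to take $\theta=0$. By analytic continuation, $\gm$ is therefore, for $\Im\tau>0$, a matrix element of the resolvent of the \emph{self-adjoint} operator $(D_1+U)_{\theta=0}$. Thus $\Im\gm(g,g;0)\ge0$.
\end{proof}

\subsection{Optimality of the exponents}
Let $s=n+2$. Let $\mathsf p_\tau(x)=c_n\tau(\tau^2+x^2)^{-(n+1)/2}$ be the Poisson kernel, whose Fourier transform is $e^{-\tau|\xi|}$. Given $V_0$ satisfying \eqref{ass}, a number $0<\delta_0<\delta_{V_0}$, and finitely many distinct points $x_p\in\bR^n$, put
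\[
V=V_0+tV_1,\qquad V_1=\sum_p\Theta(\cdot-x_p),\qquad\Theta=\frac1{s!}\int_0^1\tau^s\,\mathsf p_{\delta_0+\tau}\,d\tau .
\]
The function $\Theta$ is holomorphic where $\Re(x^2)>-\delta_0^2$. So $V_1$ is holomorphic in the strip of width $\delta_0$, and it satisfies \eqref{ass} in a narrow cone with $\rho=n+2$. The explicit Fourier transform shows that $V$ satisfies \eqref{hyp}, and that $\hat\Theta(\xi)\sim|\xi|^{-s-1}e^{-\delta_0|\xi|}$. In particular, $\delta_V=\delta_0$ for $t\ne0$.

By \eqref{uhat}, $u$ extends continuously to the closed strip of width $\delta_0$. In the convolution $\int\widehat{\na V}(r\omega-\xi')\hat u(\xi')\,d\xi'$, the region $|\xi'|\ge L'$ contributes $O(r^{-s}e^{-\delta_0r}/L')$, by \eqref{uhat}. For bounded $\xi'$, we use $|r\omega-\xi'|=r-\omega\cdot\xi'+o(1)$. Uniformly in $\omega$, this gives
\begin{equation}\label{Bd}
B_d(r_d\omega)=it\,r_d^{-s}e^{-\delta_0r_d}\Big(\vT_d(\omega)\sum_pe^{-ir_d\omega\cdot x_p}\,u(x_p-i\delta_0\omega)+o(1)\Big),
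\end{equation}
where $\vT_d(\omega)=\Pi_{k-d}\,e^{-2i\sqrt d\,\omega\cdot\na_v}\,\omega\cdot\na_v\,\Pi_k$. Let $a_\omega=\omega\cdot a$. From $e^{-2i\tau\omega\cdot\na_v}=e^{\tau^2/2}e^{i\tau a_\omega^*}e^{-i\tau a_\omega}$, we obtain
\begin{equation}\label{Td}
\vT_d(\omega)=\frac{i(-i)^d}2\bigg[\sum_{l\ge0}\frac{\p_\tau(\tau^{2l+d}e^{\tau^2/2})|_{\tau=\sqrt d}}{l!\,(l+d)!}\,(a_\omega^*)^la_\omega^l\bigg]a_\omega^d\,\Pi_k .
\end{equation}
The operator in brackets is positive definite on $\Ran\Pi_{k-d}$. Hence $\|\vT_d(\omega)y\|\asymp\|a_\omega^dy\|$ for $y\in\Ran\Pi_k$.

\begin{proof}[Proof of Theorem \ref{th3}(a)]
Choose the $x_p$ so that no non-zero element of the eigenspace of $V_0$ at $\eta_0$ vanishes at all of them. For $n=1$ the eigenvalue is simple, and we take a single point. On $\Ran\Pi_k$, the mean of $a_\omega^*a_\omega$ over the sphere is $k/n$. Hence, for small $\delta_0$, the normalized elements of this eigenspace satisfy
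\begin{equation}\label{nondeg}
\sum_p\int_{\bS^{n-1}}\|a_\omega u(x_p-i\delta_0\omega)\|^2\,d\omega\ge c>0 .
\end{equation}

Fix such a $\delta_0$. As $t\to0$, the normalized eigenfunctions for $V$ with eigenvalues near $\eta_0$ approach this eigenspace in $L^2$. The bound \eqref{uhat} at $\theta=0$ is uniform in $t$, so they approach it uniformly on the closed strip. They therefore satisfy \eqref{nondeg} for small $t$, with $c/2$ in place of $c$.

Now insert \eqref{Bd} in \eqref{Gamma} with $d=1$. Cross terms occur only for $n\ge2$, and they tend to $0$ by the Riemann--Lebesgue lemma on the sphere. By \eqref{nondeg}, $\Gamma_1\asymp\varepsilon_1=\gamma^{-n-5}e^{-2\delta_V\gamma}$. The other $\Gamma_d$ are $o(\varepsilon_1)$, and Theorem \ref{th-fgr} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(b)]
Take $V_0=e^{-x^2}$ and the two points $x_p=\pm1$. By \cite[Theorem 5.1]{w4}, $S$ has a negative ground state energy. It is simple, and its eigenfunction $u(x)\psi_k(v)$ has $u$ even and positive. We take $\phi_1$ even in $x$, and $c=1$. As above, for small $\delta_0$ and $t$, the number $u(1-i\delta_0)$ is non-zero. Let $\alpha$ be its argument. Since $u(-1-i\delta_0)=\overline{u(1-i\delta_0)}$ and $r_d=\sqrt d\,\gamma+o(1)$, \eqref{Bd} and \eqref{Td} give
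\begin{equation}\label{cos}
B_d(r_d)=i^dC_d\,\varepsilon_d^{1/2}\big(\cos(\sqrt d\,\gamma-\alpha)+o(1)\big)\psi_{k-d},\qquad C_d\in\bR\setminus\{0\}.
\end{equation}
Moreover, $B_d(-r_d)=\overline{B_d(r_d)}$.

We show that $\Gamma_1$ vanishes \emph{exactly} along a sequence. Identify $L^2(\bR;\Ran\Pi_{k-1})$ with $L^2(\bR)$. At $\theta=0$, all our operators commute with complex conjugation and with $(x,v)\mapsto(-x,-v)$. Thus $g$ is real and odd, and $D_1+U$ is real and preserves the odd functions. By \eqref{gauss}, the operators $\tW\vE_1$, $|V'|^{1/2}\p_v\vE_1$, $\vF_1\tW$ and $\vF_1|V'|^{1/2}$ are Hilbert--Schmidt. Hence
\[
U=\vF_1\tW\vE_1-\vF_1\tW G_0(1+\tW G_0)^{-1}\tW\vE_1
\]
is of trace class. On odd functions, $D_1$ has simple spectrum. By the Kato--Rosenblum theorem \cite[Theorem X.4.4]{k}, so has the absolutely continuous part of $D_1+U$.

Let $g^0$ be the real odd function with Fourier transform $i\xi r_1^{-1}\vartheta_1(\xi)$. It is dilation-analytic, and $\|g^0_\theta\|\le C$. For $\tau\in\,]-1,1[$, consider the $2\times2$ matrix with entries $\Im\gm(g',g'';\tau)$, where $g',g''\in\{g^0,g\}$. It is $\pi$ times the density of the matrix spectral measure of these two vectors. Its determinant therefore vanishes almost everywhere, and everywhere by continuity. At $\tau=0$ this says
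\begin{equation}\label{rankone}
\Gamma_1\cdot\Im\gm(g^0,g^0;0)=\big(\Im\gm(g^0,g;0)\big)^2 .
\end{equation}
Since $\|U\|\le C/\gamma$, Lemma \ref{lem-born} and \eqref{cos} give
\[
\Im\gm(g^0,g^0;0)=\tfrac12+o(1),\qquad\Im\gm(g^0,g;0)=\tfrac12C_1\varepsilon_1^{1/2}\big(\cos(\gamma-\alpha)+o(1)\big).
\]

The pole is simple, so $\lambda$ depends continuously on $\gamma$. The multipliers $G_0$, $\vE_1$, $\vF_1$ and $D_1^{-1}$ at $\theta=i/\gamma$ are then norm continuous in $\gamma$, and so $\Im\gm(g^0,g;0)$ is continuous. By the intermediate value theorem, it vanishes at points $\gamma_j=\alpha+\frac\pi2+j\pi+o(1)$. By \eqref{rankone}, $\Gamma_1=0$ at these points.

If $k=1$, then $\Im z=0$ at $\gamma_j$, and $z$ is an embedded eigenvalue by Theorem \ref{th2}(a).

If $k\ge2$, the angles $\sqrt2\gamma_j-\alpha$ advance by $\sqrt2\pi+o(1)$. Their cosines therefore stay away from $0$ along a subsequence. Along it, \eqref{Gamma} and \eqref{cos} give $\Gamma_2\asymp\varepsilon_2$. By Theorem \ref{th-fgr}, $-\Im z\asymp\varepsilon_2=\gamma^{-6}e^{-2\sqrt2\delta_V\gamma}$. If $z$ were an eigenvalue of the real operator $P$, then $\bar z$ would be an eigenvalue in the upper half-plane. It would be a second pole produced by the simple eigenvalue $\eta_0$, contrary to (W2).
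\end{proof}

\end{document}
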